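\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Plethysms, leading terms and minors]{Plethysms of Schur functions, leading terms and products of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Boeck, Paget and Wildon proved four theorems on the plethysm coefficients $\langle s_\nu \circ s_\mu, s_\lambda \rangle$. We give short proofs of all four, with the same hypotheses and the same stability bound, and with no use of straightening relations or of bases for Schur functors. Invariance under insertion of a row follows by taking the leading coefficient in one variable. Monotonicity and stability under insertion of columns follow from multiplication by one minor and the pigeonhole principle. The maximal constituents are read off from the monomial expansion.
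\end{abstract}

\maketitle

\section{Introduction}

The plethysm $s_\nu \circ s_\mu$ of two Schur functions is a sum of Schur functions, and Problem~9 in Stanley's list \cite{StanleyPositivity} asks for a combinatorial understanding of such sums. Among the results that hold for arbitrary $\mu$ are the four main theorems of de Boeck, Paget and Wildon \cite{dBPW}. They were proved using a representation with a basis indexed by tableaux of tableaux. The first two account for most of the work: their proofs track the straightening of basis vectors as a row or a column is inserted.

The purpose of this article is to show that this work can be avoided. We prove the first and fourth theorems directly from the definition of plethysm, and the second by multiplying polynomials. The third already had a proof of a few lines, which we keep. The only representation theory we quote is the pair of textbook facts in \S\ref{subsec:reps}.

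We write $\Par(k)$ for the set of partitions of $k$, and $\ell(\lambda)$ and $\lambda'$ for the length and conjugate of $\lambda$. Partitions are padded with zeros, and sums and multiples are taken part by part. The partition $(k) \sqcup \lambda$ is $\lambda$ with an extra part $k$, placed in its correct position. Throughout, $\mu \in \Par(m)$, $\nu \in \Par(n)$ and $\lambda \in \Par(mn)$. The theorems are numbered as in \cite{dBPW}.

\begin{theorem}\label{thm:row}
For every integer $r \ge \mu_1$,
\[ \langle s_\nu \circ s_{(r) \sqcup \mu}, s_{(nr) \sqcup \lambda} \rangle = \langle s_\nu \circ s_\mu, s_\lambda \rangle. \]
\end{theorem}

\begin{theorem}\label{thm:column}
Let $r \in \N$ and put
\[ L(\mu,\lambda) = n(\mu_1 + \cdots + \mu_{r-1}) + (n-1)\mu_r + \mu_{r+1} - (\lambda_1 + \cdots + \lambda_r). \]
The sequence $\langle s_\nu \circ s_{\mu + N(1^r)}, s_{\lambda + N(n^r)} \rangle$, indexed by $N \in \N_0$, is non-decreasing, and it is constant for $N \ge L(\mu,\lambda)$.
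\end{theorem}

\begin{theorem}\label{thm:product}
Let $n^\star \in \N$ and let $s_{\lambda^\star}$ be a constituent of $s_{(n^\star)} \circ s_\mu$. Then
\[ \langle s_{(n+n^\star)} \circ s_\mu, s_{\lambda + \lambda^\star} \rangle \ge \langle s_{(n)} \circ s_\mu, s_\lambda \rangle. \]
\end{theorem}

The last theorem uses the dominance order, recalled in \S\ref{subsec:schur}, and the following objects from \cite{dBPW}. Choose any total order on the set $\SSYT(\mu)$ of semistandard $\mu$-tableaux with entries in $\N$.

\begin{definition}\label{defn:pssyt}
A semistandard $\nu$-tableau $T$ in the alphabet $\SSYT(\mu)$ is called a \emph{plethystic semistandard tableau} of shape $\mu^\nu$. Its \emph{weight} $\wt(T)$ is the sum of the contents of its $n$ entries.
\end{definition}

\begin{theorem}\label{thm:max}
The set of partitions labelling constituents of $s_\nu \circ s_\mu$ and the set of weights of plethystic semistandard tableaux of shape $\mu^\nu$ have the same maximal elements in the dominance order. For each such maximal element $\lambda$, exactly $\langle s_\nu \circ s_\mu, s_\lambda \rangle$ of these tableaux have weight $\lambda$.
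\end{theorem}

After the background in \S\ref{sec:background}, we describe in \S\ref{sec:model} a representation with character $s_\nu \circ s_\mu$. The four theorems are then proved in order in \S\S\ref{sec:row}--\ref{sec:max}. The two main ideas can be seen in a small case.

\begin{example}
We start from $s_{(2)} \circ s_{(2)} = s_{(4)} + s_{(2,2)}$. Add a variable $z$ to $x = (x_1,x_2,\ldots)$. The leading term in $z$ of $s_{(2,2)}(z,x)$ is $z^2 s_{(2)}(x)$, so that of $(s_{(2)} \circ s_{(2,2)})(z,x)$ is $z^4\bigl(s_{(4)}(x) + s_{(2,2)}(x)\bigr)$. This forces the constituents of $s_{(2)} \circ s_{(2,2)}$ with first part $4$ to be $s_{(4,4)}$ and $s_{(4,2,2)}$, as in Theorem~\ref{thm:row}.

Next, the summand $s_{(2,2)}$ of $s_{(2)} \circ s_{(2)}$ corresponds to the highest-weight vector
\[ y_1^2 \otimes y_2^2 - 2\, y_1y_2 \otimes y_1y_2 + y_2^2 \otimes y_1^2 . \]
Multiplying both tensor factors by $y_1^N$ gives a highest-weight vector of weight $(2+2N,2)$. The step is reversible: in a tensor of this weight made of two monomials of degree $2+N$, the variable $y_2$ occurs only twice, so $y_1^N$ divides both monomials. Thus $\langle s_{(2)} \circ s_{(2+N)}, s_{(2+2N,2)} \rangle = 1$ for all $N$, as in Theorem~\ref{thm:column}.
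\end{example}

\subsection*{Antecedents of the theorems and proofs}

\subsubsection*{Theorem~\ref{thm:row}}
The case $\mu = (1^m)$, $r=1$ is due to Bruns, Conca and Varbaro \cite[Proposition~1.16]{BCV}; for other proofs of this case see \cite[Lemma~3.2]{KahleMichalek} and \cite[\S 4]{LawOkitani}. The general case is proved in \cite[\S 4]{dBPW} by a bijection on highest-weight vectors, and is revisited in \cite{PagetWildonStability} as an instance of a stability theorem. Extracting the coefficient of $z^k$, as we do, is the classical skewing operator $s_{(k)}^\perp$, whose use for computing plethysms is described in \cite{Mystery}. Our argument may also be seen as a character version of reduction to a Levi subgroup, for which see \cite{Ressayre}.

\subsubsection*{Theorem~\ref{thm:column}}
This theorem is due to Brion \cite[\S 2.1]{Brion}, whose proof uses the geometry of flag varieties. The proof in \cite[\S 5]{dBPW} inserts a column into tableaux. It needs the straightening relations to show that highest-weight vectors are preserved, and a triangularity property of straightening to show that the map is injective. Stability, without monotonicity, has combinatorial proofs by Colmenarejo \cite{Colmenarejo} and, in much greater generality, by Paget and Wildon \cite{PagetWildonStability}.

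The closest relatives of our proof concern the case $\nu = (n)$, $\mu = (m)$, $r=1$. There our map is the lifting map of B\"urgisser, Ikenmeyer and Panova \cite[\S 2.3]{BIP}, and our pigeonhole count is the one in Sarkar's short proof of stability \cite[Theorem~2.3]{Sarkar}. In general the map is the classical Cartan product with a highest-weight vector, and the count parallels the saturation estimate for tableaux in \cite[\S 5]{dBPW}. The simplification comes from applying both to products of minors inside a tensor power. Injectivity and equivariance are then immediate, a spanning set serves in place of a basis, and $\nu$ plays no part in the argument.

\subsubsection*{Theorem~\ref{thm:product}}
Ikenmeyer \cite[Proposition~4.3.4]{Ikenmeyer} proved the case $\mu = (m)$, and his argument was extended in \cite[\S 6]{dBPW}. We include the same argument for completeness and claim no improvement.

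\subsubsection*{Theorem~\ref{thm:max}}
The maximal constituents were found in \cite{PagetWildonFoulkes} using symmetric groups, and their multiplicities in \cite[\S 7]{dBPW} using the Lie algebra action on a basis. We use instead the familiar triangularity of the Kostka numbers. Iijima \cite{Iijima} found the lexicographically greatest constituent from the monomial expansion, and our identity~\eqref{eq:count} is used as a recursion for plethysm coefficients in \cite[\S 4]{BBP}.

\section{Background}\label{sec:background}

\subsection{Schur functions and plethysm}\label{subsec:schur}
A \emph{composition} is a sequence $\beta$ of non-negative integers with finite sum; we put $x^\beta = x_1^{\beta_1}x_2^{\beta_2}\cdots$. In the \emph{dominance order}, $\alpha \unrhd \beta$ means that $\alpha_1 + \cdots + \alpha_i \ge \beta_1 + \cdots + \beta_i$ for every $i$. A tableau is \emph{semistandard} if its entries increase weakly along rows and strictly down columns. If $t$ has $\beta_i$ entries equal to $i$ for each $i$, then $\beta$ is its \emph{content} and we put $x^t = x^\beta$. The Schur functions
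\[ s_\kappa = \sum_{t \in \SSYT(\kappa)} x^t = \sum_\beta K_{\kappa\beta}\, x^\beta \]
form an orthonormal basis of the ring of symmetric functions \cite[Ch.~7]{StanleyII}. In a semistandard tableau the entries $1, \ldots, i$ are confined to the top $i$ rows. Hence
\begin{equation}\label{eq:Kostka}
K_{\kappa\kappa} = 1, \qquad K_{\kappa\beta} = 0 \ \text{ unless } \kappa \unrhd \beta.
\end{equation}
In particular, the polynomials $s_\kappa(x_1,\ldots,x_d)$ with $\ell(\kappa) \le d$ are linearly independent, and those with $\ell(\kappa) > d$ are zero.

The \emph{plethysm} $s_\nu \circ s_\mu$ is $s_\nu$ evaluated at the monomials $x^t$ for $t \in \SSYT(\mu)$. Their order is immaterial, since $s_\nu$ is symmetric. Expanding $s_\nu$ as a sum over tableaux gives
\begin{equation}\label{eq:plethysm}
s_\nu \circ s_\mu = \sum_T x^{\wt(T)},
\end{equation}
where $T$ runs over the plethystic semistandard tableaux of shape $\mu^\nu$.

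\subsection{Polynomial representations and highest-weight vectors}\label{subsec:reps}
Let $E = \C^d$ and let $U \le \GL(E)$ be the group of upper unitriangular matrices. Let $W$ be a finite-dimensional polynomial representation of $\GL(E)$. A vector in $W$ has \emph{weight}~$\beta$ if every $\mathrm{diag}(x_1,\ldots,x_d)$ multiplies it by $x^\beta$, and the \emph{character} $\ch W$ is the trace of this diagonal matrix on $W$. Let $H_\kappa(W)$ be the space of $U$-fixed vectors of weight~$\kappa$; its non-zero elements are the \emph{highest-weight vectors} of that weight. We quote two standard facts.

\begin{itemize}
\item[(A)] For every such $W$,
\[ \ch W = \sum_{\ell(\kappa) \le d} \dim H_\kappa(W)\, s_\kappa(x_1,\ldots,x_d), \]
where the sum is over partitions $\kappa$. See \cite[\S\S 8.2--8.3]{Fulton}.

\item[(B)] There is an idempotent $c_\nu \in \C S_n$, a multiple of a Young symmetrizer, with the following property. For a finite-dimensional complex vector space $V$, let $S_n$ permute the factors of $V^{\otimes n}$ and put $\nabla^\nu(V) = V^{\otimes n} c_\nu$. Then the trace of $g \in \GL(V)$ on $\nabla^\nu(V)$ is $s_\nu$ evaluated at the eigenvalues of $g$. Moreover $\nabla^{(n)}(V) \cong \Sym^n V$. See \cite[Lemma~4.26 and \S 6.1]{FultonHarris}.
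\end{itemize}

\section{A model for $\nabla^\nu\bigl(\nabla^\mu(E)\bigr)$ by minors}\label{sec:model}

We use the classical realization of $\nabla^\mu(E)$ by products of minors, which goes back to Deruyts (see \cite[\S 8.1]{Fulton}). We need only its character, and we include the usual short proof.

Let $Y$ be a $d \times d$ matrix of indeterminates. The group $\GL(E)$ acts on the polynomial ring $\C[Y]$ by the ring automorphisms $(gf)(Y) = f(Yg)$. For a $k$-subset $I$ of $\{1,\ldots,d\}$, let $\Delta_I$ be the minor of $Y$ in rows $1,\ldots,k$ and columns $I$; we say that it has \emph{size} $k$. Put $D_k = \Delta_{\{1,\ldots,k\}}$. Row and column operations show that:
\begin{itemize}
\item[(i)] $g\Delta_I$ is a linear combination of the $\Delta_J$ of size $k$, for each $g \in \GL(E)$;
\item[(ii)] the weight of $\Delta_I$ is the indicator vector of $I$, and $D_k$ is fixed by $U$;
\item[(iii)] $\Delta_I(bY) = b_{11} \cdots b_{kk}\, \Delta_I(Y)$ for each lower triangular matrix $b$.
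\end{itemize}

Suppose that $d \ge \ell(\mu)$. A \emph{$\mu$-product} is a product of minors $\Delta_I$, one of size $\mu'_j$ for each column $j$ of $\mu$. It therefore has $\mu_k - \mu_{k+1}$ factors of size $k$. Let $V(\mu) \subseteq \C[Y]$ be the span of the $\mu$-products. By (i) it is a polynomial representation of $\GL(E)$.

\begin{lemma}\label{lemma:character}
The character of $V(\mu)$ is $s_\mu(x_1,\ldots,x_d)$.
\end{lemma}

\begin{proof}
Let $f \in V(\mu)$ be fixed by $U$. For $b$ lower triangular and $u \in U$, (iii) gives
\[ f(bu) = f(b) = b_{11}^{\mu_1} \cdots b_{dd}^{\mu_d} f(1). \]
By Gaussian elimination the products $bu$ are dense among all $d \times d$ matrices, so $f(1)$ determines $f$. The $U$-fixed vectors in $V(\mu)$ are therefore the scalar multiples of $\prod_j D_{\mu'_j}$, which has weight $\mu$. Now apply (A).
\end{proof}

\begin{proposition}\label{prop:model}
If $d \ge \ell(\mu)$ and $d \ge \ell(\lambda)$, then $\langle s_\nu \circ s_\mu, s_\lambda \rangle$ is the dimension of
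\[ H_\lambda\bigl(\nabla^\nu V(\mu)\bigr) = \bigl\{ v \in V(\mu)^{\otimes n} : \text{$v$ has weight $\lambda$ and is fixed by $U$ and $c_\nu$} \bigr\}. \]
In particular, plethysm coefficients are non-negative.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:character}, the eigenvalues of $\mathrm{diag}(x_1,\ldots,x_d)$ on $V(\mu)$ are the $x^t$ for $t \in \SSYT(\mu)$ with entries at most $d$. So $\nabla^\nu V(\mu)$ has character $(s_\nu \circ s_\mu)(x_1,\ldots,x_d)$ by (B). Compare the coefficients of $s_\lambda$ in (A).
\end{proof}

\section{Proof of Theorem~\ref{thm:row}}\label{sec:row}

This section uses only \S\ref{subsec:schur}. For a symmetric function $f$, we regard $f(z,x) = f(z,x_1,x_2,\ldots)$ as a polynomial in $z$, and write `$+ \cdots$' for terms of lower degree in~$z$. Let $\overline{\kappa} = (\kappa_2,\kappa_3,\ldots)$. Then
\begin{equation}\label{eq:leading}
s_\kappa(z,x) = z^{\kappa_1} s_{\overline{\kappa}}(x) + \cdots.
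\end{equation}
Indeed, let $z$ record a new least entry $0$. In a semistandard $\kappa$-tableau all zeros are in the top row, and when they fill it the remaining rows form an arbitrary element of $\SSYT(\overline{\kappa})$.

\begin{lemma}\label{lemma:leading}
Let $f$ and $g$ be symmetric functions, possibly zero, such that $f(z,x) = z^k g(x) + \cdots$. Then $\langle f, s_{(k) \sqcup \lambda} \rangle = \langle g, s_\lambda \rangle$.
\end{lemma}

\begin{proof}
We may assume that $f = \sum_\kappa a_\kappa s_\kappa$ is non-zero. Let $h$ be the greatest value of $\kappa_1$ with $a_\kappa \ne 0$. By~\eqref{eq:leading} the coefficient of $z^h$ in $f(z,x)$ is $\sum_{\kappa_1 = h} a_\kappa s_{\overline{\kappa}}$, which is non-zero because these $\overline{\kappa}$ are distinct. Hence $h \le k$, and so~\eqref{eq:leading} gives $g = \sum_{\kappa_1 = k} a_\kappa s_{\overline{\kappa}}$. This proves the lemma when $\lambda_1 \le k$. If $\lambda_1 > k$ then both sides vanish, since no constituent of $f$ or of $g$ has a part exceeding $k$.
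\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Since $r \ge \mu_1$, \eqref{eq:leading} shows that the monomials of $s_{(r) \sqcup \mu}(z,x)$, listed with multiplicity, are the $z^r x^t$ for $t \in \SSYT(\mu)$, together with others of degree less than $r$ in $z$. Substitute them into $s_\nu$, which is homogeneous of degree $n$. Any term involving a monomial of the second kind has degree less than $nr$ in $z$. Therefore
\[ (s_\nu \circ s_{(r) \sqcup \mu})(z,x) = z^{nr} (s_\nu \circ s_\mu)(x) + \cdots, \]
and Lemma~\ref{lemma:leading} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:column}}\label{sec:column}

Take $d \ge \max\{r, \ell(\mu), \ell(\lambda)\}$, and put $\mu^+ = \mu + (1^r)$ and $\lambda^+ = \lambda + (n^r)$. The columns of $\mu^+$ are those of $\mu$ and one more of length $r$. So multiplication by $D_r$ maps $V(\mu)$ into $V(\mu^+)$. It is injective because $\C[Y]$ is an integral domain, and it commutes with $U$ because $U$ fixes $D_r$. Its $n$th tensor power
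\[ \Phi : V(\mu)^{\otimes n} \longrightarrow V(\mu^+)^{\otimes n}, \qquad f_1 \otimes \cdots \otimes f_n \longmapsto D_r f_1 \otimes \cdots \otimes D_r f_n, \]
is therefore injective, commutes with $U$ and with $S_n$, and adds $(n^r)$ to weights. It follows that, for $v \in V(\mu)^{\otimes n}$,
\begin{equation}\label{eq:iff}
v \in H_\lambda\bigl(\nabla^\nu V(\mu)\bigr) \iff \Phi(v) \in H_{\lambda^+}\bigl(\nabla^\nu V(\mu^+)\bigr).
\end{equation}

\begin{lemma}\label{lemma:onto}
If $L(\mu,\lambda) \le 0$, then every vector of weight $\lambda^+$ in $V(\mu^+)^{\otimes n}$ is in the image of $\Phi$.
\end{lemma}

\begin{proof}
The tensors $p_1 \otimes \cdots \otimes p_n$ of $\mu^+$-products are weight vectors that span $V(\mu^+)^{\otimes n}$, so it is enough to treat one such tensor of weight $\lambda^+$. Define the \emph{defect} of $\Delta_I$ to be the non-negative integer
\[ \min\{|I|, r\} - \bigl|I \cap \{1,\ldots,r\}\bigr|. \]
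The only minor of size $r$ and defect $0$ is $D_r$. Add up the defects of all the factors of $p_1,\ldots,p_n$. The terms $\min\{|I|,r\}$ count the boxes in the top $r$ rows of $n$ copies of $\mu^+$, and by (ii) the terms $|I \cap \{1,\ldots,r\}|$ sum to $\lambda^+_1 + \cdots + \lambda^+_r$. The total defect is thus
\[ n(\mu^+_1 + \cdots + \mu^+_r) - (\lambda^+_1 + \cdots + \lambda^+_r) = L(\mu,\lambda) + \mu_r - \mu_{r+1} \le \mu_r - \mu_{r+1}. \]
But each $p_j$ has $\mu_r - \mu_{r+1} + 1$ factors of size $r$. One of them must have defect $0$, and so $p_j$ is $D_r$ times a $\mu$-product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:column}]
By~\eqref{eq:iff}, $\Phi$ embeds $H_\lambda\bigl(\nabla^\nu V(\mu)\bigr)$ in $H_{\lambda^+}\bigl(\nabla^\nu V(\mu^+)\bigr)$. By Lemma~\ref{lemma:onto} and~\eqref{eq:iff}, this embedding is onto if $L(\mu,\lambda) \le 0$. Proposition~\ref{prop:model} now gives
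\[ \langle s_\nu \circ s_\mu, s_\lambda \rangle \le \langle s_\nu \circ s_{\mu + (1^r)}, s_{\lambda + (n^r)} \rangle, \]
with equality if $L(\mu,\lambda) \le 0$. Apply this to $\mu + N(1^r)$ and $\lambda + N(n^r)$ for each $N \in \N_0$, noting that
\[ L\bigl(\mu + N(1^r), \lambda + N(n^r)\bigr) = L(\mu,\lambda) - N. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:product}}\label{sec:product}

We follow \cite{Ikenmeyer} and \cite[\S 6]{dBPW}. Take $d \ge \max\{\ell(\mu), \ell(\lambda), \ell(\lambda^\star)\}$. The symmetric algebra of $V(\mu)$ is an integral domain on which $\GL(E)$ acts by ring automorphisms. By Proposition~\ref{prop:model} it contains a non-zero $w \in H_{\lambda^\star}\bigl(\Sym^{n^\star} V(\mu)\bigr)$. Multiplication by $w$ is an injective linear map
\[ H_\lambda\bigl(\Sym^n V(\mu)\bigr) \longrightarrow H_{\lambda + \lambda^\star}\bigl(\Sym^{n+n^\star} V(\mu)\bigr), \]
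and Proposition~\ref{prop:model} turns this into the required inequality. \qed

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

Let $\mathcal{C}$ be the finite set of partitions labelling constituents of $s_\nu \circ s_\mu$. Let $M_\beta$ be the number of plethystic semistandard tableaux of shape $\mu^\nu$ and weight $\beta$, and let $\mathcal{W}$ be the set of compositions $\beta$ with $M_\beta \ne 0$. Taking the coefficient of $x^\beta$ in~\eqref{eq:plethysm} gives
\begin{equation}\label{eq:count}
M_\beta = \sum_{\kappa \in \mathcal{C}} \langle s_\nu \circ s_\mu, s_\kappa \rangle K_{\kappa\beta}.
\end{equation}
By~\eqref{eq:Kostka} this has two consequences.
\begin{itemize}
\item[(a)] Every element of $\mathcal{W}$ is dominated by an element of $\mathcal{C}$, and hence by a maximal element of $\mathcal{C}$.
\item[(b)] If $\lambda$ is maximal in $\mathcal{C}$, then $M_\lambda = \langle s_\nu \circ s_\mu, s_\lambda \rangle$, and hence $\lambda \in \mathcal{W}$.
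\end{itemize}
So the maximal elements of $\mathcal{C}$ are pairwise incomparable members of $\mathcal{W}$, and every member of $\mathcal{W}$ lies below one of them. They are therefore exactly the maximal elements of $\mathcal{W}$, and (b) gives their multiplicities. \qed

\begin{remark}
Two supplementary results of \cite{dBPW} follow at once. A maximal weight is a partition, since it lies in $\mathcal{C}$. Also, the terms in~\eqref{eq:count} are non-negative, so $\langle s_\nu \circ s_\mu, s_\lambda \rangle \le M_\lambda$ for every $\lambda$. Applied to $\mu + N(1^r)$ and $\lambda + N(n^r)$ with $N = \max\{0, L(\mu,\lambda)\}$, this is the upper bound on the stable multiplicity that ends \cite[\S 5]{dBPW}.
\end{remark}

\end{document}
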